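\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\no}[1]{|#1|_1}
\newcommand{\nz}[1]{|#1|_0}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ASG}{\textsc{ASG}}
\newcommand{\AOC}{\mathsf{AOC}}
\newcommand{\A}{\mathcal{A}}

\title{A Short Proof of the Advice Complexity Bounds\\ for a Class of Hard Online Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boyar, Favrholdt, Kudahl, and Mikkelsen showed that the advice needed for a competitive ratio of $c$ is $\log(1+(c-1)^{c-1}/c^c)\,n\pm O(\log n)$ bits for asymmetric string guessing and for six online problems, among them vertex cover and independent set. Their proof uses a double induction, several pages of entropy estimates, and one reduction per problem.

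We give a short, self-contained proof of the whole theorem. For the lower bound, an adversary flips a biased coin whenever the algorithm answers $1$, and the formula appears when the probabilities are added up. The upper bound is a random covering, analyzed with the binomial theorem and one integral. Minimization and maximization are treated together, and one simulation argument covers all the problems.
\end{abstract}

\section{Introduction}

In some online problems, one bad decision ruins the solution. An algorithm for independent set that accepts a vertex may find that this vertex is adjacent to everything that arrives later. Advice complexity asks how many bits of information about the input it takes to avoid such mistakes.

Boyar, Favrholdt, Kudahl, and Mikkelsen~\cite{BFKM} answered this question for a class of problems, which they named $\AOC$. They determined the advice complexity of its hardest members, for every competitive ratio, up to an additive logarithmic term. In this paper, we give a simpler proof of their theorem.

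\subsection{Advice Complexity}

We work in the advice-on-tape model~\cite{BKKKM,HKK}. Algorithms are deterministic, and their running time is not restricted.

\begin{definition}
An \emph{online algorithm with advice}, $\ALG$, receives requests $\sigma=\langle r_1,\ldots,r_n\rangle$ and must answer each before seeing the next. It may read, from left to right, an infinite binary tape written by an oracle that knows $\sigma$. Let $\ALG(\sigma)$ be the score of its output and $\OPT(\sigma)$ the optimal score. The algorithm is \emph{$c$-competitive} if, for some constant $\alpha$ and all $\sigma$,
\[
\ALG(\sigma)\le c\cdot\OPT(\sigma)+\alpha\ \ \text{(minimization)},\qquad
\OPT(\sigma)\le c\cdot\ALG(\sigma)+\alpha\ \ \text{(maximization)}.
\]
It is \emph{strictly} $c$-competitive if one can take $\alpha=0$.
\end{definition}

We may assume that $\alpha$ is a nonnegative integer. The ratio $c>1$ may depend on $n$. As in the proofs in~\cite{BFKM}, each length is treated separately: on inputs with $n$ requests, the ratio is $c=c(n)$, and we count the largest number of bits read on such an input. For fixed $c$, our upper bounds increase with $n$, so all results also hold for inputs of length at most $n$.

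\subsection{Problems}\label{sec:problems}

In each problem below, a request is either accepted or rejected, and a feasible solution scores the number of accepted requests. An infeasible solution has cost $\infty$ or profit $-\infty$. In the four graph problems, a request is a vertex together with its edges to earlier vertices. There are four minimization problems:
\begin{itemize}
\item \textsc{Online Vertex Cover}. The accepted vertices must cover all edges.
\item \textsc{Online Cycle Finding}. The graph contains a cycle, and so must the subgraph induced by the accepted vertices.
\item \textsc{Online Dominating Set}. The accepted vertices must dominate the final graph.
\item \textsc{Online Set Cover}. The requests are sets whose union is a known universe, and the accepted sets must cover it.
\end{itemize}
There are two maximization problems:
\begin{itemize}
\item \textsc{Online Independent Set}. The accepted vertices must be pairwise nonadjacent.
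\item \textsc{Online Disjoint Path Allocation}. The requests are subpaths of a known path, and the accepted ones must be edge-disjoint.
\end{itemize}
An output is written as a string $y\in\{0,1\}^n$. Acceptance is denoted by $1$ in minimization problems and by $0$ in maximization problems.

\subsection{Preliminaries}

Logarithms are binary, $n\ge1$, and $[n]=\{1,\ldots,n\}$. A bit string $x$ has $\no{x}$ ones and $\nz{x}$ zeros, and $\no{x}$ is its \emph{weight}. We say that $y$ \emph{misses} position $i$ of $x$ if $x_i=1$ and $y_i=0$, and we write $x\sq y$ if $y$ misses no position. Let
\[
q=\frac{(c-1)^{c-1}}{c^c}=\frac1c\Bigl(1-\frac1c\Bigr)^{c-1}
\qquad\text{and}\qquad B(n,c)=n\log(1+q).
\]
We need two facts about $q$, both obtained by setting a derivative to zero:
\begin{align}
\max_{0\le p\le1}\ p(1-p)^{c-1}&=q, &&\text{attained at } p=1/c,\label{eq:min}\\
\max_{0\le p\le1}\ \bigl(p+(1-p)^{1-1/c}\bigr)&=1+q, &&\text{attained at } p=1-(1-1/c)^c.\label{eq:max}
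\end{align}

\subsection{Our contribution}

We reprove that $B(n,c)\pm O(\log n)$ bits of advice are necessary and sufficient for a competitive ratio of $c$, strict or not. This holds for the six problems above and for all four variants of asymmetric string guessing, and the upper bound holds throughout $\AOC$. The hidden constants do not depend on $c$. The precise statement is Theorem~\ref{thm:main}.

\subsubsection{Comparison with the previous proof}

To handle algorithms that learn from earlier rounds, the proof in~\cite{BFKM} fixes the weight of the input and analyzes an adversary by induction on two parameters. The result is a maximum of quotients of binomial coefficients. An appendix estimates this maximum with the entropy function, controls the rounding of the maximizer, and compares the quotients for maximization with those for minimization. Six reductions follow, most of them with a case analysis.

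Our main simplification is to consider inputs of all weights at once. A random adversary then replaces the induction, and the lower bound is a sum over $\{0,1\}^n$ that factors as $(1+q)^n$. Nothing is estimated, so for strictly competitive string guessing we get the lower bound $B(n,c)$ with no error term. The upper bound needs one binomial inequality, with a two-line proof, for both minimization and maximization. Finally, one repair lemma deals with rounding, with the additive constant, and with the exceptional cases of the reductions.

We keep several ingredients of~\cite{BFKM}: the string guessing problem, the use of coverings, the idea of correcting a few answers with extra advice, and the hard instances. The instances for independent set and for path allocation go back to Halld\'orsson et al.~\cite{HIMT} and B\"ockenhauer et al.~\cite{BKKKM}, respectively.

\subsection{Related work}

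The later work on $\AOC$ that we know of, such as~\cite{Weighted,KKKK}, quotes the theorem without reproving it. Esmer et al.~\cite{EKMNS} found the same base $1+q$, expressed through the entropy function, for approximate exhaustive search in monotone minimization problems. Their algorithm samples random sets of size $c\cdot\OPT$, as we do. Their setting corresponds to minimization with unknown history.

The general tools are standard. Random coverings are used by Erd\H{o}s and Spencer~\cite{ES}, and the two estimates in Lemma~\ref{lem:binom} are familiar from the method of types~\cite{CT}. Our lower bound is an inequality of Kraft type~\cite{CT}, and playing randomly against a fixed strategy is a device used by Spencer~\cite{Spencer}. Hard input distributions were used for advice lower bounds by Emek et al.~\cite{EFKR} and Mikkelsen~\cite{Mikkelsen}. Recently, Chowdhury~\cite{Chowdhury} combined them with optimized exponential moments for the AdWords problem.

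\section{Asymmetric String Guessing}

\begin{definition}[\cite{BFKM}]
In \emph{asymmetric string guessing}, $\ASG$, there is a hidden string $x\in\{0,1\}^n$, and the algorithm answers a bit $y_i$ in round $i\in[n]$. With \emph{known history}, it is told $x_i$ after round $i$. With \emph{unknown history}, it is told nothing until the end. The output $y$ is feasible if and only if $x\sq y$. One either minimizes $\no{y}$ or maximizes $\nz{y}$.
\end{definition}

Fix $n$, $c$, and one of the two objectives. Both objectives ask for few ones, so we define the \emph{budget} of $x$ as
\[
k(x)=\begin{cases}c\no{x}&\text{for minimization,}\\ n-\nz{x}/c&\text{for maximization.}\end{cases}
\]
Note that $k(x)\ge\no{x}$. We say that $y$ \emph{serves} $x$ if $x\sq y$ and $\no{y}\le k(x)$. This means exactly that $y$ is feasible and within a factor $c$ of optimal.

\begin{definition}
A \emph{strategy} is a map $A\colon\{0,1\}^n\to\{0,1\}^n$ such that the $i$th bit of $A(x)$ depends only on $x_1,\ldots,x_{i-1}$. It is \emph{oblivious} if it is constant. A family $\A$ of strategies is \emph{sufficient} if every $x$ is served by $A(x)$ for some $A\in\A$.
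\end{definition}

A family that is almost sufficient can be repaired at a polynomial cost.

\begin{lemma}\label{lem:repair}
Let $d,\alpha\ge0$ be integers. Suppose that, for every $x$, there is an $A\in\A$ such that $A(x)$ misses at most $d$ positions of $x$ and has weight at most $k(x)+\alpha$. Then there is a sufficient family of size at most $(n+1)^{\alpha+2d}|\A|$. Its strategies are oblivious if those of $\A$ are.
\end{lemma}

\begin{proof}
Given $x$ and such an $A$, change the missed positions of $A(x)$ to $1$. Then change $\alpha+d$ of the ones at positions where $x$ is $0$ to zeros, or all of them if there are fewer. The result has weight at most $k(x)$ or equals $x$, so it serves $x$. Hence it suffices to take, for each $A\in\A$ and each set of at most $\alpha+2d$ rounds, the strategy that inverts the answers of $A$ in those rounds.
\end{proof}

\section{Advice Complexity of ASG}

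We show that the smallest sufficient family has size $(1+q)^n=2^{B(n,c)}$, up to a polynomial factor, whether or not its strategies must be oblivious.

\subsection{Using Random Outputs}

\begin{lemma}\label{lem:binom}
If $s\ge0$ and $m$ are integers with $cs\le m\le n$, then
\[
\binom ms\Big/\binom ns\ \ge\ \frac1{(n+1)(1+q)^n}.
\]
\end{lemma}

\begin{proof}
The binomial theorem gives $\binom ns q^s\le(1+q)^n$. The beta integral, the inequality $m-s\ge(c-1)s$, and~\eqref{eq:min} give
\[
\frac1{n+1}\le\frac1{m+1}=\binom ms\int_0^1p^s(1-p)^{m-s}\,dp\le\binom ms q^s.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
There is a sufficient family of at most $(n+1)^4(1+q)^n$ oblivious strategies.
\end{theorem}

\begin{proof}
Call $y$ \emph{close} to $x$ if $x\sq y$ and $\no{y}\le k(x)+1$. Choose $w\in\{0,\ldots,n\}$ uniformly at random, and let $Y$ be a uniformly random string of weight $w$.

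Fix $x$ and condition on $w=\min\{n,\lceil k(x)\rceil\}$, an event of probability $1/(n+1)$. If $w=n$, then $x\sq Y$ is certain. Otherwise, the probability of $x\sq Y$ is $\binom ms/\binom ns$, with the following parameters.
\begin{itemize}
\item For minimization, the $s=\no{x}$ ones of $x$ must be among the $m=\lceil cs\rceil$ ones of $Y$.
\item For maximization, the $s=\lfloor\nz{x}/c\rfloor$ zeros of $Y$ must be among the $m=\nz{x}$ zeros of $x$.
\end{itemize}
In both cases $cs\le m\le n$. By Lemma~\ref{lem:binom}, the unconditional probability that $Y$ is close to $x$ is at least $\varepsilon=(n+1)^{-2}(1+q)^{-n}$.

Draw $\lceil n/\varepsilon\rceil\le(n+1)^3(1+q)^n$ independent copies of $Y$. The probability that some $x$ has no close copy is at most $2^ne^{-n}<1$. Take an outcome in which every $x$ has one, and apply Lemma~\ref{lem:repair} with $d=0$ and $\alpha=1$.
\end{proof}

\subsection{Using a Random Adversary}

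\begin{theorem}\label{thm:lower}
Every sufficient family $\A$ has at least $(1+q)^n$ strategies.
\end{theorem}

\begin{proof}
Let $0<p<1$ and $A\in\A$. Generate a string $X$ by playing against $A$, one round at a time. If $A$ answers $0$ in round $i$, set $X_i=0$. If $A$ answers $1$, set $X_i=1$ with probability $p$ and $X_i=0$ otherwise. For every $x$ that is served by $A(x)$,
\[
\Pr[X=x]=p^{\no{x}}(1-p)^{\no{A(x)}-\no{x}}\ \ge\ p^{\no{x}}(1-p)^{k(x)-\no{x}}.
\]
For each $A$, these probabilities add up to at most $1$. Since every $x$ is served by some $A\in\A$,
\[
|\A|\ \ge\sum_{x\in\{0,1\}^n}p^{\no{x}}(1-p)^{k(x)-\no{x}}.
\]
The exponent $k(x)-\no{x}$ equals $(c-1)\no{x}$ for minimization and $(1-1/c)\nz{x}$ for maximization. So the sum is
\[
\bigl(1+p(1-p)^{c-1}\bigr)^n\qquad\text{or}\qquad\bigl(p+(1-p)^{1-1/c}\bigr)^n,
\]
respectively. With $p$ as in~\eqref{eq:min} or~\eqref{eq:max}, it equals $(1+q)^n$.
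\end{proof}

A strictly $c$-competitive $\ASG$ algorithm that reads at most $b$ bits yields a sufficient family with one strategy for each of the $2^b$ advice strings. Thus $b\ge B(n,c)$ in all four variants.

\section{The Complexity Class $\AOC$}

\begin{definition}[\cite{BFKM}]
An online problem with outputs in $\{0,1\}^n$ belongs to $\AOC$ if, for every input,
\begin{enumerate}
\item a feasible output exists, and each feasible $y$ has cost $\no{y}$ (minimization) or profit $\nz{y}$ (maximization), and
\item $y$ is feasible whenever $x\sq y$ for some optimal output $x$.
\end{enumerate}
A final request that needs no answer is allowed and is not counted. The problem is \emph{$\AOC$-complete} if, in addition, for all $c>1$, every $c$-competitive algorithm reads at least $B(n,c)-O(\log n)$ bits.
\end{definition}

The variants of $\ASG$ belong to $\AOC$ by definition. So do the problems of Section~\ref{sec:problems}: accepting more requests preserves feasibility in the four minimization problems, and accepting fewer does so in the two maximization problems.

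\begin{theorem}\label{thm:aocupper}
Every problem in $\AOC$ has a strictly $c$-competitive algorithm that reads at most $B(n,c)+6\log(n+1)+4$ bits of advice.
\end{theorem}

\begin{proof}
For each $n$, fix a list of strings as in Theorem~\ref{thm:upper}, say the first one found by exhaustive search. The oracle picks an optimal output $x$ and a string $y$ on the list that serves $x$. It writes $n$ with a self-delimiting code of $2\lceil\log(n+1)\rceil+1$ bits, and then the index of $y$, using $\lceil B(n,c)+4\log(n+1)\rceil$ bits. The algorithm outputs $y$. This is feasible since $x\sq y$, and within a factor $c$ of optimal since $\no{y}\le k(x)$.
\end{proof}

\subsection{$\AOC$-complete Problems}

We need only three properties of the hard instances.

\begin{lemma}\label{lem:instances}
Consider a variant of $\ASG$ or a problem of Section~\ref{sec:problems}. For every $x\in\{0,1\}^n$ with $\no{x}\ge3$, there is an input $\sigma_x$ of length $n$ with the following properties, where $\ell$ is the position of the last $1$ in $x$.
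\begin{enumerate}
\item[(a)] What is revealed before the $i$th answer is determined by $n$, $\ell$, and $x_1,\ldots,x_{i-1}$.
\item[(b)] The string $x$ is a feasible output.
\item[(c)] Every feasible output misses at most one position of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ASG$, let $x$ be the hidden string. For the other problems, number the requests $1,\ldots,n$, and call request $i$ a \emph{one} or a \emph{zero} according to $x_i$. Property (a) can be read off each construction, since all requests after $\ell$ are zeros. We check (b) and (c).

\emph{Vertex cover and independent set.} Join each vertex to all earlier ones. In both problems, $y$ is feasible if and only if $\{i:y_i=0\}$ is independent. The zeros are independent, which gives (b). The ones form a clique, which gives (c).

\emph{Disjoint path allocation.} On the path $0,1,\ldots,2^n$, request $i$ runs from $a_i$ to $a_i+2^{n-i}$, where $a_i=\sum_{j<i}(1-x_j)2^{n-j}$. Let $j<i$. If $x_j=0$, then $a_i\ge a_j+2^{n-j}$, so the two requests are edge-disjoint. If $x_j=1$, then request $j$ contains request $i$, because $\sum_{h>j}2^{n-h}<2^{n-j}$. The conflicts are therefore the edges of the preceding graph.

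\emph{Cycle finding.} Join each vertex to the most recent earlier one, if it exists, and also join $\ell$ to the first one. The ones induce a cycle. The zeros have degree at most $1$, so this is the only cycle.

\emph{Dominating set.} Join $\ell$ to all zeros, and add no other edges. The ones dominate the graph. All of them except $\ell$ are isolated and must be accepted.

\emph{Set cover.} The universe is $[n]$. Request $i\ne\ell$ is $\{i\}$, and request $\ell$ is $\{\ell\}\cup\{j:x_j=0\}$. The ones cover $[n]$, and an element $i$ with $x_i=1$ occurs in request $i$ only.
\end{proof}

\begin{theorem}\label{thm:aoclower}
Let $\ALG$ be $c$-competitive, with additive constant $\alpha$, for one of the problems in Lemma~\ref{lem:instances}. If $\ALG$ reads at most $b$ bits on inputs of length $n$, then
\[
b\ge B(n,c)-(\alpha+5)\log(n+1).
\]
\end{theorem}

\begin{proof}
For each $\varphi\in\{0,1\}^b$ and $\ell\in[n]$, define a strategy that builds requests from $\ell$ and the history as in (a), and copies the answers of $\ALG$ with tape $\varphi00\ldots$\,. Where this is undefined, it answers $1$. Add the strategy that always answers $0$. This gives a family of size at most $(n+1)2^b$.

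If $\no{x}\le2$, the all-zero output misses at most two positions and is within budget. If $\no{x}\ge3$, the right choice of $\varphi$ and $\ell$ reproduces the output $y$ of $\ALG$ on $\sigma_x$. By (c), $y$ misses at most one position. By (b), the optimum is at least as good as $x$, so $\no{y}\le c\no{x}+\alpha$ for minimization and $\nz{y}\ge\nz{x}/c-\alpha$ for maximization. In both cases, $\no{y}\le k(x)+\alpha$.

Lemma~\ref{lem:repair} with $d=2$ and Theorem~\ref{thm:lower} now give $(n+1)^{\alpha+5}\,2^b\ge(1+q)^n$.
\end{proof}

\section{Conclusion and Open Problems}

Together, Theorems~\ref{thm:aocupper} and~\ref{thm:aoclower} prove the main theorem of~\cite{BFKM}.

\begin{theorem}\label{thm:main}
Let $c>1$, where $c$ may depend on $n$. For the four variants of $\ASG$, and for the online versions of vertex cover, cycle finding, dominating set, set cover, independent set, and disjoint path allocation, the number of advice bits necessary and sufficient for a competitive ratio of $c$, strict or not, is
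\[
\log\left(1+\frac{(c-1)^{c-1}}{c^c}\right)n\pm O(\log n).
\]
In particular, all these problems are $\AOC$-complete. The upper bound holds for every problem in $\AOC$.
\end{theorem}

For strictly competitive $\ASG$, our bounds leave a gap of $6\log(n+1)+4$ bits, which we have not tried to minimize. It would be interesting to determine the logarithmic term for constant $c$, and to see whether it depends on the history being known.

\begin{thebibliography}{99}

\bibitem{BKKKM}
B\"ockenhauer, H.-J., Komm, D., Kr\'alovi\v{c}, R., Kr\'alovi\v{c}, R., M\"omke, T.: On the advice complexity of online problems. In: Proc. ISAAC, LNCS 5878, pp. 331--340 (2009)

\bibitem{BFKM}
Boyar, J., Favrholdt, L.M., Kudahl, C., Mikkelsen, J.W.: The advice complexity of a class of hard online problems. arXiv:1408.7033 (2014). Preliminary version in Proc. STACS, LIPIcs 30, pp. 116--129 (2015)

\bibitem{Weighted}
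Boyar, J., Favrholdt, L.M., Kudahl, C., Mikkelsen, J.W.: Weighted online problems with advice. arXiv:1606.05210 (2016)

\bibitem{Chowdhury}
Chowdhury, P.: The advice complexity of online AdWords with hard budgets. arXiv:2611.35945 (2026)

\bibitem{CT}
Cover, T.M., Thomas, J.A.: Elements of Information Theory, 2nd edn. Wiley (2006)

\bibitem{EFKR}
Emek, Y., Fraigniaud, P., Korman, A., Ros\'en, A.: Online computation with advice. Theor. Comput. Sci. \textbf{412}(24), 2642--2656 (2011)

\bibitem{ES}
Erd\H{o}s, P., Spencer, J.: Probabilistic Methods in Combinatorics. Academic Press (1974)

\bibitem{EKMNS}
Esmer, B.C., Kulik, A., Marx, D., Neuen, D., Sharma, R.: Faster exponential-time approximation algorithms using approximate monotone local search. arXiv:2206.13481 (2022)

\bibitem{HIMT}
Halld\'orsson, M.M., Iwama, K., Miyazaki, S., Taketomi, S.: Online independent sets. Theor. Comput. Sci. \textbf{289}(2), 953--962 (2002)

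\bibitem{HKK}
Hromkovi\v{c}, J., Kr\'alovi\v{c}, R., Kr\'alovi\v{c}, R.: Information complexity of online problems. In: Proc. MFCS, LNCS 6281, pp. 24--36 (2010)

\bibitem{KKKK}
Komm, D., Kr\'alovi\v{c}, R., Kr\'alovi\v{c}, R., Kudahl, C.: Advice complexity of the online induced subgraph problem. arXiv:1512.05996 (2015)

\bibitem{Mikkelsen}
Mikkelsen, J.W.: Randomization can be as helpful as a glimpse of the future in online computation. arXiv:1511.05886 (2015)

\bibitem{Spencer}
Spencer, J.: Randomization, derandomization and antirandomization: three games. Theor. Comput. Sci. \textbf{131}(2), 415--429 (1994)

\end{thebibliography}

\appendix
\section{The Size of $B(n,c)$}

The following estimate from~\cite{BFKM} is not used above. It shows that $B(n,c)=\Theta(n/c)$, and it follows quickly from~\eqref{eq:max}.

\begin{lemma}
For $c>1$, we have $\dfrac{1}{e\ln2}\,\dfrac nc\le B(n,c)\le\dfrac nc$.
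\end{lemma}

\begin{proof}
Taking $p=1-1/e$ in~\eqref{eq:max} and using the convexity of the exponential function gives
\[
1+q\ge\Bigl(1-\frac1e\Bigr)e^0+\frac1e\,e^{1/c}\ge e^{1/(ec)}.
\]
For the maximizing $p$ in~\eqref{eq:max}, the concavity of $t\mapsto t^{1-1/c}$ gives
\[
1+q\le p^{1-1/c}+(1-p)^{1-1/c}\le2\cdot2^{-(1-1/c)}=2^{1/c}.\qedhere
\]
\end{proof}

\end{document}
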